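\documentclass[11pt]{article}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sss}{\mathtt{s}}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\mm}{\mathtt{m}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rra}{\rightrightarrows}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Multiplicative tensors and the reconstruction of\\ generalized K\"ahler metrics}
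\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\'Alvarez, Gualtieri and Jiang proved that a self-adjoint Morita 2-equivalence of holomorphic symplectic double groupoids, with a nondegenerate real trivialization, determines a pseudo generalized K\"ahler structure, and that the metric depends only on a Lagrangian bisection of the real symplectic core. We give a short, self-contained proof of this theorem which uses no Poisson structures, Dirac structures or Courant algebroids. Each side groupoid carries a multiplicative solution of the generalized K\"ahler equations. We show by pointwise linear algebra that both solutions equal $\ttt^*g-\sss^*g$ for a single tensor $g$ on the base, which then solves the same equations. The proof also gives an explicit formula for $g$ in terms of the Lagrangian bisection, and it extends to degenerate trivializations.
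\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Generalized K\"ahler geometry first arose in the work of Gates, Hull and Ro\v{c}ek on supersymmetric sigma models~\cite{GHR}. Let $I_+,I_-$ be complex structures on a manifold $M$, and put $d^c_\pm=i(\bar\partial_\pm-\partial_\pm)$. The \emph{generalized K\"ahler equations} for a real symmetric 2-tensor $g$ are
\begin{equation}\label{GK}
\omega_\pm:=g(I_\pm\cdot,\cdot)\ \text{ are skew},\qquad
d^c_+\omega_++d^c_-\omega_-=0,\qquad dd^c_+\omega_+=0.
\end{equation}
They say that $g$ is invariant under $I_\pm$ and that $d^c_+\omega_+=-d^c_-\omega_-=H$ for a closed 3-form $H$. A nondegenerate solution is a \emph{pseudo generalized K\"ahler structure}, and a positive definite one is a generalized K\"ahler structure.

Physicists expected such a metric to be locally determined by one real function, as a K\"ahler metric is. This was shown under a constant rank assumption in~\cite{LRUZ}, and for structures of symplectic type in~\cite{BGZ}. The general case was treated by \'Alvarez, Gualtieri and Jiang~\cite{AGJ}. Their main result, the reconstruction theorem~\cite[Theorem 4.2]{AGJ}, recovers the metric from holomorphic data and a Lagrangian submanifold, whose generating function is the potential. The purpose of this paper is to give a simpler proof of that theorem.

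\subsection*{Summary of the main Theorem and its proof}

The holomorphic data form a square of Morita equivalences between holomorphic symplectic double groupoids $D_\pm$ and their conjugates, filled by a double bimodule with a real structure. A real trivialization identifies all of these spaces with one smooth double groupoid $D$. Its sides $G_A,G_B\rra M$ then carry two complex structures $I_\pm$ and closed multiplicative 2-forms $F_A,F_B$. The theorem asserts that if $F_A,F_B$ are nondegenerate then $M$ is pseudo generalized K\"ahler, and that the metric depends on the trivialization only through a Lagrangian submanifold $\cL$ of the fixed locus of the real structure.

We define the metric by the pair of equations
\[
\ttt^*g-\sss^*g=\tfrac12F_A\big(\cdot,(I_+-I_-)\cdot\big)\ \text{ on }G_A,\qquad
\ttt^*g-\sss^*g=\tfrac12F_B\big(\cdot,(I_++I_-)\cdot\big)\ \text{ on }G_B .
\]
An elementary descent property of double groupoids, Proposition~\ref{descent}, shows that there is exactly one such $g$. The right-hand sides solve~\eqref{GK} because $F_A$ and $F_B$ are closed. Since~\eqref{GK} is linear in $g$, and a tensor on $M$ is detected by its two images under $\ttt^*-\sss^*$, the tensor $g$ solves~\eqref{GK} too.

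The resulting Theorem~\ref{main} contains the original statement and adds two things to it. The equations~\eqref{GK} hold even if $F_A,F_B$ are degenerate, and the dependence on $\cL$ is given by the explicit formula~\eqref{formula}.

\subsection*{Relation to earlier work}

The proof in~\cite{AGJ} differentiates $F_A,F_B$ to Poisson structures $\pi_A,\pi_B$ and sets $\omega_\pm=(\pi_B\pm\pi_A)^{-1}$. To see that these inverses exist and come from one metric, it uses the duality of the side Poisson groupoids~\cite{Mac} and the gauge equivalences of holomorphic Poisson structures from~\cite{BGZ}. It then obtains $H$ by splitting the Courant algebroid of a Lie bialgebroid~\cite{LWX}, and compares $H$ with $d^c_\pm\omega_\pm$ through the bracket identities for infinitesimally multiplicative forms~\cite{BCWZ}. None of these steps is needed here, and we take only definitions from~\cite{AGJ}. The partial converse in~\cite{AGJ}, which integrates a given generalized K\"ahler structure, is a separate result that we do not revisit; the construction behind it has since been extended in~\cite{AKR}.

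Several of our ingredients are known, and we include their short proofs. The identities~\eqref{shuffle} are those of~\cite[Proposition 2.20]{AGJ}, and parts (1) and (2) of Lemma~\ref{three} appear in the original proof. Lemma~\ref{mult} is standard for 2-forms~\cite{BCWZ}. Lemma~\ref{symptype} is the basic computation for structures of symplectic type~\cite{Gua,BGZ}. It is also used in the last step of the original proof, as are the transversality of the orbits and an infinitesimal form of our defining equations. The new points are the descent argument, which lets those equations serve as the definition of $g$, the direct proof of transversality in Lemma~\ref{three}(3), and the formula~\eqref{formula}.

\subsection*{Outline of the paper}

In Section~\ref{sec:triv}, we recall the definitions and read off three properties of a real trivialization. In Section~\ref{sec:descent}, we prove the descent property. In Section~\ref{sec:main}, we state and prove the reconstruction theorem, and check that our metric is the one constructed in~\cite{AGJ}.

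\section{Symplectic double groupoids and real trivializations}\label{sec:triv}

This section recalls the setting of~\cite[\S\S2--3]{AGJ} and extracts what the proof needs from it.

We write $\sss,\ttt,\mm,\ii$ for the source, target, multiplication and inversion of a Lie groupoid $G\rra M$; the product $yz$ is defined when $\sss(y)=\ttt(z)$. We regard $M$ as the submanifold of units, and we denote a map and its differential by the same letter. The Lie algebroid is the bundle $\ker\sss\subset TG|_M$, with anchor $\rho$ given by $\ttt$; its bracket will play no role. We set $\delta^*=\ttt^*-\sss^*$. A covariant tensor $S$ on $G$ is \emph{multiplicative} if $\mm^*S=\mathrm{pr}_1^*S+\mathrm{pr}_2^*S$. Every tensor of the form $\delta^*\eta$ is multiplicative.

\subsection{Double groupoids and their morphisms}

A double Lie groupoid $(D,G_A,G_B,M)$ has side groupoids $G_A,G_B\rra M$ and two Lie groupoid structures $D\rra G_A$ and $D\rra G_B$, the structure maps of each being morphisms for the other. We mark these maps, and the corresponding operators $\delta^*$, with the subscripts $A$ and $B$. The Lie algebroids of $G_A,G_B$ are denoted by $A,B$. Inside $D$ we have $G_A\cap G_B=M$. Moreover $G_B\rra M$ is a subgroupoid of $D\rra G_A$, and $G_A\rra M$ is a subgroupoid of $D\rra G_B$. The four corners of an element of $D$ are given by the maps
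\begin{equation}\label{corners}
\ttt\ttt_A=\ttt\ttt_B,\qquad \sss\ttt_A=\ttt\sss_B,\qquad \ttt\sss_A=\sss\ttt_B,\qquad \sss\sss_A=\sss\sss_B .
\end{equation}
In particular $\delta_A^*\delta^*=\delta_B^*\delta^*$. A \emph{holomorphic symplectic double groupoid} is a double Lie groupoid in the holomorphic category, with a holomorphic symplectic form on $D$ which is multiplicative for both structures.

A \emph{vertical morphism} $D\dashrightarrow D'$ between two of these is a holomorphic symplectic groupoid $\cZ\rra Z$ which is a principal bibundle for a right action of $D\rra G_B$ and a left action of $D'\rra G_B'$. The moment maps and action maps must be holomorphic groupoid morphisms. The actions must also be symplectic: their graphs are Lagrangian, so each action map pulls the form on $\cZ$ back to the sum of the forms on the two factors. \emph{Horizontal morphisms} $\cW\rra W$ are defined by exchanging $A$ and $B$. A holomorphic symplectic \emph{$(1,1)$-morphism} is a diagram
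\begin{equation}\label{square}
\begin{tikzcd}
D_-' & \cW \arrow[l]\arrow[r] & D_+\\
\cZ' \arrow[u]\arrow[d] & \cC \arrow[u]\arrow[d]\arrow[l]\arrow[r] & \cZ \arrow[u]\arrow[d]\\
D_+' & \cW' \arrow[l]\arrow[r] & D_-
\end{tikzcd}
\end{equation}
where each arrow points to a space that acts. Here $\cZ:D_-\dashrightarrow D_+$ and $\cZ':D'_+\dashrightarrow D'_-$ are vertical morphisms, and $\cW:D_+\dashrightarrow D_-'$ and $\cW':D_-\dashrightarrow D_+'$ are horizontal ones. The centre $\cC$ is a holomorphic symplectic bimodule both from $\cZ$ to $\cZ'$ and from $\cW'$ to $\cW$, and the actions obey an interchange law at each corner. In particular, $\cC$ has moment maps to the bases $Z$ and $W$. We write $(I_\pm,\Omega_\pm)$ for the complex structure and symplectic form of $D_\pm$, and similarly $(I_\cZ,\Omega_\cZ)$, and so on. The symbols $I_\pm$ also denote the induced complex structures on the sides and on the base $X_\pm$ of $D_\pm$.

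The $(1,1)$-morphism is \emph{self-adjoint} if it has an involutive isomorphism $\tau$ to the complex conjugate of its inverse in both directions. Among the components of $\tau$ are isomorphisms $D_\pm\to\overline{D_\pm'}$ of holomorphic symplectic double groupoids, and an involution $\tau_\cC$ of $\cC$ with $\tau_\cC^*\Omega_\cC=\overline{\Omega_\cC}$. The fixed locus $\cS$ of $\tau_\cC$ is the \emph{real symplectic core}.

\subsection{Real trivializations}

Let $D$ be the smooth double groupoid underlying $D_-$. In the \emph{trivial} $(1,1)$-morphism over $D$, all nine entries equal $D$ and all actions are multiplications. Thus $\cZ=(D\rra G_A)$ is acted on through $\mm_B$, with left and right moment maps $\ttt_B$ and $\sss_B$. Likewise $\cW=(D\rra G_B)$ is acted on through $\mm_A$, with left and right moment maps $\ttt_A$ and $\sss_A$.

A \emph{trivialization} of~\eqref{square} is a system of smooth bisections, one in each edge and two in $\cC$, which identifies the underlying smooth $(1,1)$-morphism with the trivial one. The bisections then become unit submanifolds:
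\[
\Lambda_Z=G_B\subset\cZ,\qquad \Lambda_W=G_A\subset\cW,\qquad
\Lambda_{\mathrm{Hor}}=G_A\subset\cC,\qquad \Lambda_{\mathrm{Ver}}=G_B\subset \cC .
\]
A real submanifold of a holomorphic symplectic manifold is \emph{Re-Lagrangian} if it is Lagrangian for the real part of the form, and \emph{Im-symplectic} if it is symplectic for the imaginary part.

\begin{definition}[{\cite[Definition 3.13]{AGJ}}]
A trivialization of a self-adjoint $(1,1)$-morphism is \emph{real} if its bisections are Re-Lagrangian and it carries $\tau$ to the identity on the corners, to $\ii_A$ on $\cW,\cW'$, to $\ii_B$ on $\cZ,\cZ'$, and to $\ii_A\ii_B$ on $\cC$.
\end{definition}

From now on we fix a real trivialization and make these identifications. Then $X_\pm=(M,I_\pm)$ and $D_-'=(D,-I_-,\overline{\Omega_-})$. The intersection $\cL=\Lambda_{\mathrm{Hor}}\cap\Lambda_{\mathrm{Ver}}$ is $M\subset D$, so the moment maps send it diffeomorphically onto $X_+$ and $X_-$. We write
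\[
\lambda_Z:M=\cL\to Z,\qquad \lambda_W:M=\cL\to W
\]
for the restrictions of the moment maps of $\cC$. In the trivialization, these are the unit embeddings into $Z=G_A$ and $W=G_B$.

\begin{remark}
The submanifold $\cL$ is a Lagrangian bisection of $\cS$. Indeed, it is fixed by $\tau_\cC=\ii_A\ii_B$, which preserves $\Re\Omega_\cC$. At $x\in M$ the two eigenspaces of $\tau_\cC$ are therefore symplectic, and the invariant Lagrangian subspace $T_xG_A$ meets each in a Lagrangian subspace. Since $\tau_\cC$ acts on $G_A$ as the inversion, $T_xG_A\cap T_x\cS=T_xM$.
\end{remark}

Because $\Lambda_W$ and $\Lambda_Z$ are Re-Lagrangian subgroupoids, the forms
\[
F_A=\tfrac1{2i}\,\Omega_\cW|_{G_A},\qquad F_B=\tfrac1{2i}\,\Omega_\cZ|_{G_B}
\]
are real, closed and multiplicative. They are nondegenerate exactly when $\Lambda_W$ and $\Lambda_Z$ are Im-symplectic. On each of $M$, $G_A$ and $G_B$ we define endomorphisms of the tangent bundle
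\[
K_A=\tfrac12(I_+-I_-),\qquad K_B=\tfrac12(I_++I_-),\qquad\text{so that}\quad I_\pm=K_B\pm K_A .
\]

\begin{lemma}\label{three}
A real trivialization has the following properties.
\begin{enumerate}
\item[(1)] $\Im\Omega_+=\delta_B^*F_B-\delta_A^*F_A$.
\item[(2)] $F_A(I_+\cdot,\cdot)=F_A(\cdot,I_-\cdot)$ and $F_B(I_+\cdot,\cdot)=-F_B(\cdot,I_-\cdot)$.
\item[(3)] For each $X\in TM$ there are $a_X\in A$ and $b_X\in B$ with $\rho a_X=K_AX$ and $\rho b_X=K_BX$. In particular, $\rho(A)+\rho(B)=TM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply the symplectic property of the right and left actions on $\cZ$ to the factorizations $d=\mm_B(\ttt_Bd,d)=\mm_B(d,\sss_Bd)$, and do the same for $\cW$ with $\mm_A$. This gives
\begin{equation}\label{shuffle}
\Omega_\cZ=2i\,\ttt_B^*F_B+\Omega_-=\Omega_++2i\,\sss_B^*F_B,\qquad
\Omega_\cW=2i\,\ttt_A^*F_A+\Omega_+=\overline{\Omega_-}+2i\,\sss_A^*F_A .
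\end{equation}
Hence $\Omega_+=\Omega_-+2i\,\delta_B^*F_B$ and $\overline{\Omega_+}=\Omega_-+2i\,\delta_A^*F_A$, and we subtract.

(2) Let $u,v\in T_yG_B\subset T_yD$. Holomorphic symplectic forms have type $(2,0)$, so $u+iI_\cZ u$ lies in the kernel of $\Omega_\cZ$ and $v+iI_-v$ lies in the kernel of $\Omega_-$. Thus $\Omega_\cZ-\Omega_-=2i\,\ttt_B^*F_B$ vanishes on this pair of vectors. The moment map $\ttt_B:\cZ\to(G_B,I_+)$ is holomorphic and restricts to the identity on $G_B$, so
\[
F_B(u+iI_+u,\;v+iI_-v)=0 .
\]
For $u,v\in T_yG_A$, evaluate $\Omega_\cW-\Omega_+=2i\,\ttt_A^*F_A$ on $u+iI_+u$ and $v+iI_\cW v$ in the same way. Since $\ttt_A:\cW\to(G_A,-I_-)$ is holomorphic,
\[
F_A(u+iI_+u,\;v-iI_-v)=0 .
\]
The imaginary parts of these two equations are the required identities.

(3) The moment maps of $\cZ$ cover holomorphic maps $\ttt:Z\to(M,I_+)$ and $\sss:Z\to(M,I_-)$, where $Z=(G_A,I_Z)$. Those of $\cW$ cover holomorphic maps $\ttt:W\to(M,-I_-)$ and $\sss:W\to(M,I_+)$, where $W=(G_B,I_W)$. Therefore
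\[
a_X=\tfrac12(I_ZX-I_-X)\in TG_A,\qquad b_X=\tfrac12(I_+X-I_WX)\in TG_B
\]
are killed by $\sss$, and $\ttt$ sends them to $K_AX$ and $K_BX$. The last claim follows from $\rho a_X+\rho b_X=I_+X$.
\end{proof}

\section{Descent of multiplicative tensors}\label{sec:descent}

In this section, we show that compatible multiplicative tensors on the two sides of a double groupoid come from the base, provided that the orbits of the sides are transverse. No complex or symplectic structure is involved, and we make no connectedness assumption.

\begin{lemma}\label{mult}
Let $S$ be a multiplicative 2-tensor on $G\rra M$, and let $A$ be the Lie algebroid of $G$. Then $S$ vanishes on $TM\times TM$, and $\ii^*S=-S$. If $u,v\in T_yG$ and $\sss u=0$, then
\begin{equation}\label{translate}
S(u,v)=S(u^R,\ttt v),
\end{equation}
where $u^R\in A_{\ttt(y)}$ is the right translate of $u$. In particular, $S(a,a')=S(a,\rho a')$ for $a,a'\in A$.
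\end{lemma}

\begin{proof}
In the tangent groupoid $TG\rra TM$, multiplicativity reads $S(uu',vv')=S(u,v)+S(u',v')$. The first claim follows from $XX=X$ for $X\in TM$, and the second then follows from $v\,\ii(v)=\ttt v$. For~\eqref{translate}, take $u'=0\in T_{y^{-1}}G$ and $v'=\ii(v)$.
\end{proof}

\begin{proposition}[Descent]\label{descent}
Let $(D,G_A,G_B,M)$ be a double Lie groupoid such that $\rho(A)+\rho(B)=TM$.
\begin{enumerate}
\item[(1)] If $\eta$ is a covariant tensor of positive degree on $M$ and $\delta^*\eta$ vanishes on both $G_A$ and $G_B$, then $\eta=0$.
\item[(2)] If $S_A,S_B$ are multiplicative symmetric 2-tensors on $G_A,G_B$ with $\delta_A^*S_A=\delta_B^*S_B$, then there is a unique symmetric 2-tensor $g$ on $M$ with $S_A=\delta^*g$ on $G_A$ and $S_B=\delta^*g$ on $G_B$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $e$ in $A$ or in $B$, and $X_j\in TM$, we have
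\begin{equation}\label{detect}
(\delta^*\eta)(e,X_2,\dots,X_k)=\eta(\rho e,X_2,\dots,X_k).
\end{equation}
This proves (1), and with it the uniqueness in (2).

To construct $g$, write $\rho(a,b)=\rho a+\rho b$ and define $\nu:A\oplus B\to T^*M$ by
\[
\nu(a,b)(X)=S_A(a,X)+S_B(b,X).
\]
The bilinear form $\nu(e)(\rho e')$ on $A\oplus B$ is symmetric. On $A\times A$ and $B\times B$ this follows from Lemma~\ref{mult}. For $a\in A_x$ and $b\in B_x$, note that $(\ttt_A,\sss_A)$ sends $a$ to $(a,a)$ and $b$ to $(\rho b,0)$, and similarly with $A$ and $B$ exchanged. Hence
\[
S_A(a,\rho b)=(\delta_A^*S_A)(a,b)=(\delta_B^*S_B)(a,b)=S_B(b,\rho a).
\]
Since $\rho$ is onto, the symmetry implies that $\nu$ kills $\ker\rho$, and that $\nu(e)=g(\rho e,\cdot)$ for a smooth symmetric tensor $g$.

Now subtract $\delta^*g$ from $S_A$ and $S_B$. The hypotheses persist because $\delta_A^*\delta^*=\delta_B^*\delta^*$, and by~\eqref{detect} the new $\nu$ is zero. It remains to show that $\nu=0$ forces $S_A$ and $S_B$ to vanish. By Lemma~\ref{mult}, the kernel of each contains $\ker\sss$, and hence also $\ker\ttt=\ii(\ker\sss)$. As $T_xG_A=A_x\oplus T_xM$, the same lemma shows that $S_A$ is zero at every point $x\in M$.

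Fix $y\in G_B\subset D$, put $x=\ttt(y)$, and let $R\subset T_yG_B$ be the kernel of $S_B$. The points $\ttt_A(y)$ and $\sss_A(y)$ lie in $M$, so $\delta_A^*S_A$ is zero at $y$. Thus for $w\in T_yD$ and $v\in T_yG_B$,
\[
0=(\delta_B^*S_B)(w,v)=S_B(\ttt_Bw-\sss_Bw,\,v),
\]
that is, $\ttt_Bw-\sss_Bw\in R$. Given $a\in A_x$, we may choose $w$ with $\ttt_Aw=a$, since $\ttt_A$ is a submersion. Then~\eqref{corners} gives
\[
\ttt(\ttt_Bw-\sss_Bw)=\ttt a-\sss a=\rho a .
\]
So $\ttt(R)$ contains $\rho(A_x)$. It also contains $\ttt(\ker\sss)=\rho(B_x)$, and is therefore all of $T_xM$. Since $R\supset\ker\ttt$, we conclude that $R=T_yG_B$. Hence $S_B=0$, and exchanging $A$ and $B$ gives $S_A=0$.
\end{proof}

\section{Reconstruction of the generalized K\"ahler metric}\label{sec:main}

We now produce solutions of~\eqref{GK} on the two side groupoids, and use Proposition~\ref{descent} to bring them down to $M$.

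\subsection{Solutions from closed 2-forms}

\begin{lemma}[cf.\ \cite{Gua,BGZ}]\label{symptype}
Let $I_\pm$ be complex structures on a manifold, and let $F$ be a closed real 2-form with $F(I_+\cdot,\cdot)=-F(\cdot,I_-\cdot)$. Then $S=\frac12F(\cdot,(I_++I_-)\cdot)$ is the symmetric part of $F(\cdot,I_+\cdot)$, and it solves~\eqref{GK}.
\end{lemma}

\begin{proof}
The hypothesis says that $F(\cdot,I_-\cdot)$ is the transpose of $F(\cdot,I_+\cdot)$. So $S$ is symmetric and $F(\cdot,I_\pm\cdot)=S\pm\beta$ for a 2-form $\beta$. Fix a sign and decompose $F=\omega+\phi+\bar\phi$, with $\omega$ of type $(1,1)$ and $\phi$ of type $(2,0)$ for $I_\pm$. Comparing symmetric and skew parts, we find
\[
S(I_\pm\cdot,\cdot)=\omega,\qquad \pm\beta=i(\phi-\bar\phi).
\]
The components of $dF=0$ give $\partial_\pm\phi=0$ and $\partial_\pm\omega=-\bar\partial_\pm\phi=-d\phi$. Therefore $d^c_\pm\omega=i(d\phi-d\bar\phi)=\pm d\beta$, which proves~\eqref{GK}.
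\end{proof}

\subsection{From Lagrangian bisections to metrics}

Let $F$ be a multiplicative 2-form on a Lie groupoid, and let $a,a'$ be elements of its Lie algebroid. By Lemma~\ref{mult} and skew-symmetry, $F(a,a')$ depends only on $\rho a$ and $\rho a'$. So $F$ induces a 2-form $\varpi$ along the orbits, given by $\varpi(\rho a,\rho a')=F(a,a')$. We denote by $\varpi_Z$ and $\varpi_W$ the forms induced in this way by $\frac12\Im\Omega_\cZ$ on $\cZ\rra Z$ and by $\frac12\Im\Omega_\cW$ on $\cW\rra W$. They do not depend on any trivialization.

\begin{theorem}[{cf.\ \cite[Theorem 4.2]{AGJ}}]\label{main}
Consider a self-adjoint holomorphic symplectic $(1,1)$-morphism with a real trivialization. There is a unique symmetric 2-tensor $g$ on the base $M$ such that
\begin{equation}\label{defg}
\delta^*g=F_A(\cdot,K_A\cdot)\ \text{ on }G_A,\qquad \delta^*g=F_B(\cdot,K_B\cdot)\ \text{ on }G_B,
\end{equation}
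and it solves~\eqref{GK}. If the bisections $\Lambda_Z$ and $\Lambda_W$ are Im-symplectic, then $g$ is nondegenerate, so that $(g,I_+,I_-)$ is a pseudo generalized K\"ahler structure.

In all cases, $(g,I_+,I_-)$ depends on the trivialization only through the Lagrangian bisection $\cL=\Lambda_{\mathrm{Hor}}\cap\Lambda_{\mathrm{Ver}}$ of the real symplectic core. Explicitly,
\begin{equation}\label{formula}
\omega_\pm(X,Y)=\varpi_Z(\lambda_ZK_BX,\;\lambda_ZK_BY)\pm\varpi_W(\lambda_WK_AX,\;\lambda_WK_AY).
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{three}(3), Proposition~\ref{descent} applies to $D$. We use it first to construct $g$ and then to verify~\eqref{GK}. The last two steps evaluate~\eqref{defg} along the units.

\textbf{Step 1.} By Lemma~\ref{three}(2), we may apply Lemma~\ref{symptype} to $(F_B,I_+,I_-)$ on $G_B$ and to $(F_A,I_+,-I_-)$ on $G_A$. Replacing $I_-$ by $-I_-$ changes the signs of both $\omega_-$ and $d^c_-$, and so leaves~\eqref{GK} unchanged. Thus
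\[
S_A=F_A(\cdot,K_A\cdot),\qquad S_B=F_B(\cdot,K_B\cdot)
\]
solve~\eqref{GK} for $(I_+,I_-)$, and they are the symmetric parts of $F_A(\cdot,I_+\cdot)$ and $F_B(\cdot,I_+\cdot)$.

The operation which sends a 2-form $F$ to the symmetric part of $F(\cdot,I_+\cdot)$ commutes with pullback by $I_+$-holomorphic maps, and in particular by all structure maps of $D_+$. Hence $S_A$ and $S_B$ are multiplicative. The operation also kills $\Im\Omega_+$, because $\Im\Omega_+(\cdot,I_+\cdot)=\Re\Omega_+$ is skew. Applying it to Lemma~\ref{three}(1) therefore gives $\delta_A^*S_A=\delta_B^*S_B$. By Proposition~\ref{descent}(2), there is a unique $g$ satisfying~\eqref{defg}.

\textbf{Step 2.} The source and target maps of $G_A$ and $G_B$ are holomorphic for both $I_+$ and $I_-$. So on either groupoid $\delta^*\omega_\pm=(\delta^*g)(I_\pm\cdot,\cdot)$, and $\delta^*$ commutes with $d$ and $d^c_\pm$. Since $\delta^*g$ solves~\eqref{GK} on both groupoids, $\delta^*$ kills the symmetric parts of $\omega_\pm$, and these vanish by Proposition~\ref{descent}(1). For the same reason, $d^c_+\omega_++d^c_-\omega_-$ and $dd^c_+\omega_+$ vanish. Thus $g$ solves~\eqref{GK}.

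\textbf{Step 3.} By~\eqref{detect} and~\eqref{defg}, for $a\in A$, $b\in B$ and $Y\in TM$ we have
\begin{equation}\label{units}
g(\rho a,Y)=F_A(a,K_AY),\qquad g(\rho b,Y)=F_B(b,K_BY).
\end{equation}
Suppose that $Y\in\ker g$. Then $K_AY$ is $F_A$-orthogonal to $A$ by~\eqref{units} and to $TM$ by Lemma~\ref{mult}, so $K_AY\in\ker F_A$. Likewise $K_BY\in\ker F_B$. If $F_A$ and $F_B$ are nondegenerate, it follows that $I_+Y=K_AY+K_BY=0$. Hence $g$ is nondegenerate.

\textbf{Step 4.} With $a_X,b_X$ as in Lemma~\ref{three}(3), we have $I_\pm X=\rho b_X\pm\rho a_X$. So~\eqref{units} and Lemma~\ref{mult} give
\[
\omega_\pm(X,Y)=F_B(b_X,\rho b_Y)\pm F_A(a_X,\rho a_Y)=F_B(b_X,b_Y)\pm F_A(a_X,a_Y).
\]
Now $G_B=\Lambda_Z$ is a subgroupoid of $\cZ$ over $\lambda_Z(M)$, and $F_B$ is the restriction of $\frac12\Im\Omega_\cZ$. Thus $b_X$ is an element of the Lie algebroid of $\cZ$ with anchor $\lambda_ZK_BX$, and
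\[
F_B(b_X,b_Y)=\varpi_Z(\lambda_ZK_BX,\;\lambda_ZK_BY).
\]
The same reasoning applies to $G_A=\Lambda_W\subset\cW$, and~\eqref{formula} follows. The identifications of $\cL$ with $X_\pm$, and the maps $\lambda_Z,\lambda_W$, are obtained by restricting moment maps to $\cL$. Therefore $I_\pm$, the right-hand side of~\eqref{formula}, and $g=\omega_+(\cdot,I_+\cdot)$ are all determined by $\cL$.
\end{proof}

\begin{remark}
The metric is the same as the one in~\cite{AGJ}. There $F_A,F_B$ are nondegenerate, the map $\pi_A:T^*M\to TM$ is defined by $\pi_A(F_A(a,\cdot)|_{TM})=\rho a$, and $\pi_B$ is defined similarly. By~\eqref{units},
\[
g\big((\pi_B\pm\pi_A)\alpha,Y\big)=\alpha(I_\pm Y)\qquad\text{for all }\alpha\in T^*M .
\]
Replacing $Y$ by $-I_\pm Y$ gives $\omega_\pm((\pi_B\pm\pi_A)\alpha,Y)=\alpha(Y)$. So $\omega_\pm=(\pi_B\pm\pi_A)^{-1}$, which is how the Hermitian forms are defined in~\cite{AGJ}.
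\end{remark}

\begin{example}[Symplectic type and the K\"ahler case]
For structures of symplectic type, $G_B$ is the pair groupoid $M\times M$ and $F_B=\delta^*F$ for a symplectic form $F$ on $M$. The second equation in~\eqref{defg} then says that $g=\frac12F(\cdot,(I_++I_-)\cdot)$, which is the metric of~\cite{BGZ}. In the K\"ahler case we also have $K_A=0$ and $K_B=I$, and $\cZ$ is the pair groupoid of a twisted cotangent bundle $(Z,\Omega_Z)$. So $\varpi_Z=\frac12\Im\Omega_Z$, and~\eqref{formula} reduces to $\omega=\frac12\lambda_Z^*\Im\Omega_Z$. Up to normalization, this is Donaldson's description of a K\"ahler form by a Lagrangian section~\cite{Don}.
\end{example}

\end{document}
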